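\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\vf}{\varphi}
\newcommand{\Gm}{\Gamma}
\newcommand{\sse}{\subseteq}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\zF}{\mathbb F}
\newcommand{\zZ}{\mathbb Z}
\newcommand{\zQ}{\mathbb Q}
\newcommand{\zC}{\mathbb C}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\IMP}{\mathrm{IMP}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\I}{\mathtt{I}}
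\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}

\title{The Ideal Membership Problem over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of the Constraint Satisfaction Problem (CSP) whose domain lies in a field defines an ideal, which consists of the polynomials that vanish on all solutions. The problem $\IMP_d(\Gm)$ is to test a polynomial of degree at most $d$ for membership in this ideal, when the constraints come from a language $\Gm$. Bulatov and Rafiey [STACS'22] solved it in polynomial time over $\zC$ for languages invariant under the affine operation of a finite Abelian group. Recently Rafiey, Soleymani, and Jaillet classified all the problems $\IMP_d(\Gm)$ over $\zQ$. Their algorithm rests on a local-to-global principle that is false in positive characteristic.

We prove the dichotomy over every field: for each $\Gm$ and $d$, the problem $\IMP_d(\Gm)$ is either solvable in polynomial time or \textbf{coNP}-complete. The main step is an algorithm that, for any language with an idempotent Taylor polymorphism, finds polynomially many solutions generating the integer lattice of degree $d$ moments of all solutions. It also shows that such CSPs stay tractable when a bounded number of global congruences modulo a fixed prime power is added. Finally, we show that the degree bound cannot be dropped: under the Exponential Time Hypothesis, the dichotomy fails for unbounded degree over every field.
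\end{abstract}

\section{Introduction}

\paragraph{The Ideal Membership Problem.}
Let $\zF$ be a field. The Ideal Membership Problem (IMP) is to recognize whether a polynomial $f$ can be written as $h_1f_1+\dots+h_kf_k$, where $f_1,\dots,f_k\in\zF[x_1,\dots,x_n]$ are given and the $h_i$ are arbitrary polynomials. Identities of this kind are the subject of algebraic proof systems such as Nullstellensatz and Polynomial Calculus, which are studied over finite fields as well as in characteristic $0$. The choice of the field matters. For instance, over the $p$-element field $\zF_p$ a polynomial of degree $p-1$ can express a congruence modulo $p$ that involves all the variables.

\paragraph{The IMP and the CSP.}
Fix a finite set $D\sse\zF$ and a \emph{constraint language} $\Gm$, that is, a finite set of relations on $D$. An instance $\cP$ of $\CSP(\Gm)$ is a conjunction of constraints with relations from $\Gm$. Writing the constraints as polynomial equations gives an ideal $\I(\cP)$, whose members are the polynomials vanishing on every solution of $\cP$. The input of $\IMP(\Gm)$ is a pair $(f,\cP)$, and the question is whether $f\in\I(\cP)$. Its restriction to polynomials $f$ of degree at most $d$ is denoted $\IMP_d(\Gm)$.

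\paragraph{The complexity of the IMP.}
The classification of these problems was begun by Mastrolilli \cite{Mas21} for $D=\{0,1\}$, and this case was completed in \cite{BhM24,BoM26}. For larger domains Bulatov and Rafiey \cite{BR22a} developed an approach through polymorphisms. They proved tractability for semilattice operations, the dual discriminator, and the affine operation of $\zZ_p$, and then extended the last case as follows.

\begin{theorem}[\cite{BR22b}]\label{the:abelian}
Let $\zF=\zC$. If the operation $x-y+z$ of a finite Abelian group is a polymorphism of $\Gm$, then for every $d$ one can solve $\IMP_d(\Gm)$, and construct a $d$-truncated Gr\"obner basis of $\I(\cP)$, in polynomial time.
\end{theorem}

The strongest result so far is due to Rafiey, Soleymani, and Jaillet \cite{RSJ26}. Call $\Gm$ \emph{Taylor} if it has an idempotent cyclic polymorphism. By the CSP Dichotomy Theorem \cite{Bul17,Zhu20}, this is the condition under which $\CSP(\Gm)$ is tractable even if variables can be fixed to constants. Following \cite{RSJ26}, an endomorphism $u$ of $\Gm$ is \emph{covered} if $u(D)$ is contained in a set $B\sse D$ such that the restriction of $\Gm$ to $B$ is Taylor. For a polynomial $g$ in variables $z_a$, $a\in D$, and a mapping $u:D\to D$, write $g(u)$ for the value of $g$ at $z_a=u(a)$.

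\begin{definition}\label{def:span}
The language $\Gm$ satisfies the \emph{span condition of degree $d$ over $\zF$} if every polynomial $g\in\zF[z_a\mid a\in D]$ of degree at most $d$ that vanishes at all covered endomorphisms also vanishes at the identity mapping $\id$.
\end{definition}

\begin{theorem}[\cite{RSJ26}]\label{the:rational}
Let $\zF=\zQ$. Then $\IMP_d(\Gm)$ is solvable in polynomial time if $\Gm$ satisfies the span condition of degree $d$, and is \textbf{coNP}-complete otherwise.
\end{theorem}

\paragraph{Solving the IMP.}
The proofs of both theorems depend on the characteristic. Theorem~\ref{the:abelian} is proved by replacing $\zZ_{p^m}$ with the group of $p^m$-th roots of unity, and in characteristic $p$ this group is trivial. The algorithm in Theorem~\ref{the:rational} comes from a local-to-global principle: if $\Gm$ is Taylor, the polynomials of degree at most $d$ in $\I(\cP)$ are determined by the projections of the solution set onto $2d$ variables. This principle passes to all fields of characteristic $0$ by extension of scalars. In positive characteristic it fails, even if $2d$ is replaced with any other function of $d$ and $|D|$.

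\begin{example}\label{exa:parity}
Let $D=\zF=\zF_2$. Consider two instances on the variables $x_1,\dots,x_k$, one with no constraints and one with the constraint $x_1+\dots+x_k=0$. Both solution sets are invariant under the idempotent cyclic operation $x+y+z$, and they have the same projections onto any $k-1$ variables. The linear polynomial $x_1+\dots+x_k$ belongs to the second ideal but not to the first.
\end{example}

\subsection*{Our contribution}

\paragraph{Arbitrary fields.}
Our main result removes the restriction on the field. Conventions on computing in $\zF$ are given in Section~\ref{sec:ideal}.

\begin{theorem}\label{the:main}
Let $\zF$ be any field, $\Gm$ a constraint language on a finite set $D\sse\zF$, and $d\ge0$.
\begin{itemize}
\item[(1)] If $\Gm$ satisfies the span condition of degree $d$ over $\zF$, then $\IMP_d(\Gm)$ is solvable in polynomial time. Moreover, a $d$-truncated Gr\"obner basis of $\I(\cP)$ can be constructed in polynomial time for every instance $\cP$ of $\CSP(\Gm)$.
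\item[(2)] Otherwise $\IMP_d(\Gm)$ is \textbf{coNP}-complete.
\end{itemize}
Case (1) holds for all $d$ if $\Gm$ is Taylor. If $\Gm$ is not Taylor, case (2) holds for all $d\ge\binom{|D|}2$.
\end{theorem}

\paragraph{Solution lattices.}
The new part of the proof is the algorithm for Taylor languages. It works over the integers and produces one set of test points that serves all fields at once. Here and below $N$ denotes the length of the input.

\begin{theorem}\label{the:lattice}
Let $\Gm$ be a Taylor language on $D$. Given an instance $\cP$ of $\CSP(\Gm)$ and sets $S_1,\dots,S_m$ of at most $d$ variables each, one can find in time $2^{O(d)}N^{O(1)}$ a set $W$ of solutions of $\cP$ with the following property. For every Abelian group $M$ and all functions $g_j:D^{S_j}\to M$, if
\begin{equation}\label{equ:local}
g(\vf)=g_1(\vf|_{S_1})+\dots+g_m(\vf|_{S_m})
\end{equation}
vanishes on $W$, then it vanishes on all solutions of $\cP$. In particular, over every field $\IMP(\Gm)$ is solvable in time $2^{O(d)}N^{O(1)}$, where $d$ is the degree of the input polynomial.
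\end{theorem}

We encode a solution by the indicator vectors of its restrictions to $S_1,\dots,S_m$, and study the lattice that these encodings generate. As in \cite{RSJ26}, a cyclic polymorphism is extended to a multilinear operation on such vectors, and we look at the subgroups that absorb it. Over $\zQ$, pairs of restrictions carry all the information. Over $\zZ$ they leave a nilpotent part undetermined. We show that this part is detected by homomorphisms from sets of solutions to Abelian groups. Such a homomorphism may depend on all the variables, and the algorithm does not know it. Nevertheless, there is a set of at most $n|D|$ solutions, called a \emph{spine}, on which no nonzero homomorphism of this kind vanishes. A spine is built by fixing the $n$ variables one at a time. In this it resembles the compact representations of \cite{BD06}, although it need not generate the solution set.

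The passage from Taylor languages to arbitrary ones, including the hardness reduction, follows \cite{RSJ26}. We give these arguments in full to show that they work over any field.

\paragraph{Global modular constraints.}
Brakensiek, Gopi, and Guruswami \cite{BGG19} studied Boolean CSPs in which a solution must also satisfy a global congruence. For prime power moduli they gave polynomial time algorithms for \textsc{2-Sat}, for \textsc{Horn-Sat}, and (with randomization) for linear equations modulo $2$. Theorem~\ref{the:lattice} gives a single deterministic algorithm for all Taylor languages on all finite domains. The congruence can even be replaced with an equation over any fixed finite $p$-group (Corollary~\ref{cor:modular}).

\paragraph{Unbounded degree.}
It is natural to ask whether the degree bound can be removed as well. Bulatov and Rafiey \cite{BR22b} remarked that they knew no language that is tractable for every fixed degree but provably intractable in general. We give two such languages, under standard assumptions. Under the Exponential Time Hypothesis (ETH), the first shows that the dependence on $d$ in Theorem~\ref{the:lattice} is optimal, and the second shows that there is no dichotomy for $\IMP(\Gm)$.

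\begin{theorem}\label{the:unbounded}
Let $\zF$ be any field.
\begin{itemize}
\item[(1)] If $|\zF|\ge3$, there is a language $\Gm$ invariant under the affine operation of $\zZ_3$ such that $\IMP(\Gm)$ is \textbf{coNP}-complete. Under ETH it cannot be solved in time $2^{o(d)}N^{O(1)}$.
\item[(2)] Let $\Gm$ consist of the relation $x\vee y$ on $\{0,1\}$. Then $\IMP(\Gm)$ can be solved in time $N^{O(\log N)}$. Under ETH it cannot be solved in time $N^{o(\log N)}$, and it is neither in \textbf{P} nor \textbf{coNP}-hard.
\end{itemize}
\end{theorem}

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains definitions and the known results on the CSP that we use. Theorem~\ref{the:lattice} is proved in Section~\ref{sec:lattices}. Section~\ref{sec:solving} derives Theorem~\ref{the:main} and the application to modular constraints. Theorem~\ref{the:unbounded} is proved in Section~\ref{sec:unbounded}.

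\section{Preliminaries}\label{sec:prelim}

\subsection{The Constraint Satisfaction Problem}

We write $[n]=\{1,\dots,n\}$. Domains are finite and nonempty, and constraint languages are finite. An instance $\cP$ of $\CSP(\Gm)$ consists of a nonempty set of variables $X=\{x_1,\dots,x_n\}$ and a list of constraints $R(x_{i_1},\dots,x_{i_k})$ with $R\in\Gm$. A \emph{solution} is a mapping $\vf:X\to D$ such that $(\vf(x_{i_1}),\dots,\vf(x_{i_k}))\in R$ for each constraint. The set of solutions is $\Sol(\cP)$. For $Q\sse D^X$ and $S\sse X$ let $\pr_SQ=\{\vf|_S\mid\vf\in Q\}$.

The language $\Gm^*$ is obtained by adding to $\Gm$ the unary relations $\{a\}$, $a\in D$. A constraint with such a relation \emph{pins} its variable to $a$. For nonempty $B\sse D$, the language $\Gm|_B$ on $B$ and the instance $\cP|_B$ are obtained by replacing each $k$-ary relation $R$ with $R\cap B^k$. Thus $\Sol(\cP|_B)=\Sol(\cP)\cap B^X$.

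\subsection{Polymorphisms}

Operations on $D$ are applied to tuples and to mappings coordinatewise. An operation $t:D^q\to D$ is a \emph{polymorphism} of $\Gm$ if every relation of $\Gm$ is closed under $t$. In this case $\Sol(\cP)$ is closed under $t$ for every instance $\cP$. Unary polymorphisms are called \emph{endomorphisms}. They form a monoid $\End(\Gm)$ under composition, which we denote by juxtaposition.

An operation $t$ is \emph{idempotent} if $t(a,\dots,a)=a$ for all $a$. It is \emph{cyclic} if $q\ge2$ and $t(a_1,\dots,a_q)=t(a_2,\dots,a_q,a_1)$ for all $a_1,\dots,a_q$. As in the introduction, $\Gm$ is \emph{Taylor} if it has an idempotent cyclic polymorphism. By \cite{BK12} this is equivalent to the usual definition through idempotent Taylor operations. In particular, the languages in Theorem~\ref{the:abelian} are Taylor.

\begin{theorem}\label{the:csp}
Let $\Gm$ be a constraint language on $D$.
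\begin{itemize}
\item[(1)] \textup{\cite{BK12}} If $\Gm$ is Taylor, it has an idempotent cyclic polymorphism of arity $q$ for every prime $q>|D|$.
\item[(2)] \textup{\cite{Bul17,Zhu20}} If $\Gm$ is Taylor, then $\CSP(\Gm^*)$ is solvable in polynomial time.
\item[(3)] \textup{\cite{BJK05,BK12}} If $\Gm$ is not Taylor, then $\CSP(\Gm^*)$ is \textbf{NP}-complete.
\end{itemize}
\end{theorem}

An \emph{extension query} to $\cP$ prescribes the values of some variables, and asks for a solution with these values or a report that there is none. For a Taylor language it can be answered in polynomial time, by pinning the remaining variables one after another and using Theorem~\ref{the:csp}(2).

\subsection{The ideal-CSP correspondence}\label{sec:ideal}

Let $D\sse\zF$. The ideal $\I(\cP)\sse\zF[X]$ is generated by the \emph{domain polynomials} $\prod_{a\in D}(x-a)$, $x\in X$, together with one polynomial for each constraint, whose zeros in $D^X$ are the assignments satisfying that constraint. By interpolation, the quotient of $\zF[X]$ by the domain polynomials is the ring of all functions $D^X\to\zF$. Every ideal of this ring consists of all the functions that vanish on its set of common zeros. Hence, over any field,
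\begin{equation}\label{equ:vanishing}
f\in\I(\cP)\quad\Longleftrightarrow\quad f(\vf)=0\ \text{ for all }\vf\in\Sol(\cP).
\end{equation}
The \emph{$d$-truncated Gr\"obner basis} of $\I(\cP)$ is the set of polynomials of degree at most $d$ in its reduced Gr\"obner basis with respect to the graded lexicographic order (\textsf{grlex}).

The field and the language are fixed, and constants in the $O$-notation may depend on them. An input polynomial is a list of terms, with exponents written in unary. Statements about complexity refer to an encoding of $\zF$ in which evaluating such polynomials and Gaussian elimination take polynomial time. Finite fields and number fields have such encodings. By \eqref{equ:vanishing}, $\IMP(\Gm)$ then belongs to \textbf{coNP}. For a field without such an encoding, our time bounds hold when each field operation counts as one step. The reduction proving Theorem~\ref{the:main}(2) does no computation in $\zF$ at all.

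\section{Solution lattices of Taylor CSPs}\label{sec:lattices}

In this section we prove Theorem~\ref{the:lattice}. We fix an idempotent cyclic operation $t$ on $D$ of arity $q\ge|D|$, a set of variables $X=\{x_1,\dots,x_n\}$, and subsets $S_1,\dots,S_m$ of $X$.

\subsection{The lattice of a set of assignments}

Let $\Lambda_j$ be the free Abelian group with basis $\{[a]\mid a\in D^{S_j}\}$, and let $\Lambda=\Lambda_1\oplus\dots\oplus\Lambda_m$. The component of $u\in\Lambda$ in $\Lambda_j$ is denoted $u_j$. For $\vf\in D^X$ put
\[
E(\vf)=\bigl([\vf|_{S_1}],\dots,[\vf|_{S_m}]\bigr)\in\Lambda .
\]
For $Q\sse D^X$ let $L(Q)$ be the subgroup of $\Lambda$ generated by $\{E(\vf)\mid\vf\in Q\}$.

\begin{lemma}\label{lem:test}
Let $W\sse R\sse D^X$ and $L(W)=L(R)$. Then every function of the form \eqref{equ:local} that vanishes on $W$ vanishes on $R$.
\end{lemma}

\begin{proof}
Let $\hat g:\Lambda\to M$ be the homomorphism that maps each basis element $[a]$ of $\Lambda_j$ to $g_j(a)$. Then $g(\vf)=\hat g(E(\vf))$. If $g$ vanishes on $W$, then $\hat g$ vanishes on $L(W)=L(R)$.
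\end{proof}

Extend $t$ to a multilinear operation on $\Lambda_j$ by the rule $t([a_1],\dots,[a_q])=[t(a_1,\dots,a_q)]$, and then to $\Lambda$ componentwise. These extensions are multilinear and cyclic. They are not idempotent, but $t([a],\dots,[a])=[a]$ for every basis element. Also,
\begin{equation}\label{equ:commute}
t(E(\vf_1),\dots,E(\vf_q))=E(t(\vf_1,\dots,\vf_q)).
\end{equation}
By \eqref{equ:commute} and multilinearity, if $Q$ is closed under $t$ then so is $L(Q)$.

\subsection{Spines}

\begin{definition}\label{def:spine}
Let $Q\sse D^X$ be nonempty and closed under $t$. Put $Q_0=Q$, and for $k=1,\dots,n$ do the following.
\begin{itemize}
\item[(a)] Let $C_k=\{\vf(x_k)\mid\vf\in Q_{k-1}\}$. For each $c\in C_k$ choose $w_{k,c}\in Q_{k-1}$ with $w_{k,c}(x_k)=c$.
\item[(b)] Choose a tuple $(c_{k,1},\dots,c_{k,q})\in C_k^q$ in which every element of $C_k$ occurs, and let $b_k=t(c_{k,1},\dots,c_{k,q})$.
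\item[(c)] Let $Q_k=\{\vf\in Q_{k-1}\mid\vf(x_k)=b_k\}$.
\end{itemize}
Any set $\{w_{k,c}\mid k\in[n],\ c\in C_k\}$ obtained in this way is called a \emph{spine} of $Q$.
\end{definition}

Step (b) is possible because $q\ge|D|$. If $Q_{k-1}$ is nonempty and closed under $t$, then so is $C_k$. Hence $b_k\in C_k$, and $Q_k$ is nonempty. Since $t$ is idempotent, $Q_k$ is again closed under $t$. So a spine always exists, and it has at most $n|D|$ elements.

\begin{lemma}\label{lem:spine}
Let $Q\sse D^X$ be nonempty and closed under $t$. Let $M$ be an Abelian group, $\alpha$ an endomorphism of $M$, and $h:Q\to M$ a mapping such that
\begin{equation}\label{equ:hom}
h(t(\vf_1,\dots,\vf_q))=\alpha\bigl(h(\vf_1)+\dots+h(\vf_q)\bigr)\qquad\text{for all }\vf_1,\dots,\vf_q\in Q.
\end{equation}
If $h$ vanishes on a spine of $Q$, then $h$ vanishes on $Q$.
\end{lemma}

\begin{proof}
We show by downward induction on $k$ that $h$ vanishes on $Q_k$. The only element of $Q_n$ is $w_{n,b_n}$, and it belongs to the spine.

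Suppose that $h$ vanishes on $Q_k$, and let $\vf\in Q_{k-1}$. By (b) there is a position $\ell$ with $c_{k,\ell}=\vf(x_k)$. Put $\vf_\ell=\vf$, and $\vf_i=w_{k,c_{k,i}}$ for $i\ne\ell$. Then $\psi=t(\vf_1,\dots,\vf_q)$ belongs to $Q_{k-1}$ and $\psi(x_k)=b_k$, so $\psi\in Q_k$. As $h(\vf_i)=0$ for $i\ne\ell$, equation \eqref{equ:hom} gives $\alpha(h(\vf))=h(\psi)=0$. By idempotence and \eqref{equ:hom} again,
\[
h(\vf)=h(t(\vf,\dots,\vf))=q\,\alpha(h(\vf))=0. \qedhere
\]
\end{proof}

\subsection{Generating the lattice}

For $R\sse D^X$, $j\in[m]$, and $a\in\pr_{S_j}R$, let $R_{j,a}=\{\vf\in R\mid\vf|_{S_j}=a\}$. If $R$ is closed under $t$, then so is $R_{j,a}$, by idempotence.

\begin{proposition}\label{pro:generate}
Let $R\sse D^X$ be closed under $t$, and let $W\sse R$ satisfy the following conditions:
\begin{itemize}
\item[(W1)] $\pr_{S_i\cup S_j}W=\pr_{S_i\cup S_j}R$ for all $i,j\in[m]$;
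\item[(W2)] $W$ contains a spine of $R_{j,a}$ for every $j\in[m]$ and $a\in\pr_{S_j}R$;
\item[(W3)] $E(t(w_1,\dots,w_q))\in L(W)$ for all $w_1,\dots,w_q\in W$.
\end{itemize}
Then $L(W)=L(R)$.
\end{proposition}

\begin{proof}
Write $L=L(R)$ and $L'=L(W)$, so $L'\sse L$. Both groups are closed under $t$; for $L'$ this follows from (W3), \eqref{equ:commute}, and multilinearity. The components $i$ and $j$ of $E(\vf)$ depend only on $\vf|_{S_i\cup S_j}$. Therefore (W1) implies
\begin{equation}\label{equ:pairs}
\{(u_i,u_j)\mid u\in L\}=\{(u_i,u_j)\mid u\in L'\}\qquad\text{for all }i,j\in[m].
\end{equation}

We prove by induction on $j$ that every element of $L$ agrees with some element of $L'$ in the first $j$ components. For $j=m$ this is the proposition, and for $j=1$ it follows from \eqref{equ:pairs}. Fix $j\ge2$ and assume the statement for $j-1$. Define the following subgroups of $\Lambda_j$:
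\begin{align*}
A&=\{u_j\mid u\in L\}=\{u_j\mid u\in L'\},\\
J&=\{u_j\mid u\in L,\ u_1=\dots=u_{j-1}=0\},\\
J'&=\{u_j\mid u\in L',\ u_1=\dots=u_{j-1}=0\}.
\end{align*}
Then $J'\sse J\sse A$, and $A$ is closed under $t$.

It suffices to prove $J=J'$. Indeed, given $u\in L$, take $u'\in L'$ that agrees with $u$ in the first $j-1$ components. Then $u_j-u'_j\in J$. If $J=J'$, there is $u''\in L'$ whose first $j-1$ components are zero and with $u''_j=u_j-u'_j$. The element $u'+u''$ of $L'$ agrees with $u$ in the first $j$ components.

Call a subgroup $H$ of $A$ \emph{absorbing} if $t(v_1,\dots,v_q)\in H$ whenever all the $v_\ell$ lie in $A$ and at least one of them lies in $H$. Sums and intersections of absorbing subgroups are absorbing. For absorbing $H_1,H_2$, let $H_1\cdot H_2$ be the smallest absorbing subgroup containing all the elements
\[
t(v_1,\dots,v_q),\qquad\text{where $v_1,\dots,v_q\in A$, and $v_k\in H_1$, $v_\ell\in H_2$ for some $k\ne\ell$.}
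\]
This product is monotone in both arguments. The definition and multilinearity give
\begin{equation}\label{equ:product}
H_1\cdot H_2\sse H_1\cap H_2,\qquad H_1\cdot(H_2+H_3)=H_1\cdot H_2+H_1\cdot H_3 .
\end{equation}

For $T\sse[j-1]$ let
\[
Z_T=\{u_j\mid u\in L',\ u_i=0\text{ for all }i\in T\},
\]
so that $J'=Z_{[j-1]}$. Every element of $A$ is the $j$-th component of an element of $L'$. Moreover, if one of $u^1,\dots,u^q\in L'$ has zero $i$-th component, then so does $t(u^1,\dots,u^q)\in L'$. It follows that each $Z_T$ is absorbing, and that
\begin{equation}\label{equ:zeros}
Z_T\cdot Z_{T'}\sse Z_{T\cup T'} .
\end{equation}
The same argument in $L$ shows that $J$ is absorbing. Put $J^1=J$ and $J^{r+1}=J\cdot J^r$.

\medskip
\noindent{\sc Claim 1.} $J^{j-1}\sse J'$.

\begin{proof}[Proof of Claim 1]
By \eqref{equ:pairs} we have $J\sse Z_{\{i\}}$ for every $i<j$. In particular $J^1\sse Z_{[1]}$. If $J^r\sse Z_{[r]}$ and $r+1<j$, then $J^{r+1}\sse Z_{\{r+1\}}\cdot Z_{[r]}\sse Z_{[r+1]}$ by \eqref{equ:zeros}.
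\end{proof}

\noindent{\sc Claim 2.} $J=J'+J^2$.

\begin{proof}[Proof of Claim 2]
Let $K=J'+J^2$. This is an absorbing subgroup contained in $J$. Define $\delta:L\to J/K$ by
\[
\delta(u)=(u_j-u'_j)+K,
\]
where $u'$ is any element of $L'$ that agrees with $u$ in the first $j-1$ components. Such an element exists by the induction hypothesis, and $u_j-u'_j\in J$. The $j$-th components of two choices of $u'$ differ by an element of $J'\sse K$. So $\delta$ is a well defined group homomorphism. It vanishes on $L'$, where we may take $u'=u$. It is onto, because we may take $u'=0$ when the first $j-1$ components of $u$ are zero. Thus it remains to show that $\delta=0$.

Fix $a\in\pr_{S_j}R$. Define $h:R_{j,a}\to J/K$ and an endomorphism $\alpha$ of $J/K$ by
\[
h(\vf)=\delta(E(\vf)),\qquad \alpha(v+K)=t(v,[a],\dots,[a])+K .
\]
Here $\alpha$ is well defined because $[a]\in A$ and both $J$ and $K$ are absorbing. We verify \eqref{equ:hom}.

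Let $\vf_1,\dots,\vf_q\in R_{j,a}$ and $\vf=t(\vf_1,\dots,\vf_q)\in R_{j,a}$. For each $\ell$ choose $u^\ell\in L'$ that agrees with $E(\vf_\ell)$ in the first $j-1$ components, and put $v_\ell=[a]-u^\ell_j$. Then $v_\ell\in J$ and $h(\vf_\ell)=v_\ell+K$. The element $u'=t(u^1,\dots,u^q)$ lies in $L'$, and by \eqref{equ:commute} it agrees with $E(\vf)$ in the first $j-1$ components. Expand its $j$-th component
\[
u'_j=t([a]-v_1,\dots,[a]-v_q)
\]
by multilinearity. The term that contains no $v_\ell$ is $t([a],\dots,[a])=[a]$. Since $t$ is cyclic, the term that contains only $v_\ell$ equals $-t(v_\ell,[a],\dots,[a])$. Every other term has at least two arguments in $J$, and so lies in $J^2\sse K$. Therefore
\[
h(\vf)=([a]-u'_j)+K=\sum_{\ell=1}^q t(v_\ell,[a],\dots,[a])+K=\alpha\bigl(h(\vf_1)+\dots+h(\vf_q)\bigr).
\]

As $\delta$ vanishes on $L'$, condition (W2) shows that $h$ vanishes on a spine of $R_{j,a}$. By Lemma~\ref{lem:spine} it vanishes on $R_{j,a}$. The sets $R_{j,a}$, $a\in\pr_{S_j}R$, cover $R$. Hence $\delta(E(\vf))=0$ for all $\vf\in R$, and these elements $E(\vf)$ generate $L$.
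\end{proof}

Finally, we show that $J\sse J'+J^r$ for all $r\ge1$. This is trivial for $r=1$. If it holds for $r$, then Claim~2 and \eqref{equ:product} give
\[
J=J'+J\cdot J\sse J'+J\cdot J'+J\cdot J^r\sse J'+J^{r+1}.
\]
Taking $r=j-1$ and using Claim~1, we obtain $J=J'$.
\end{proof}

\subsection{Constructing a generating set}

\begin{proof}[Proof of Theorem~\ref{the:lattice}]
By Theorem~\ref{the:csp}(1), $\Gm$ has an idempotent cyclic polymorphism $t$ of arity $q>|D|$. We fix it once and for all, so $q$ does not depend on $d$. The set $R=\Sol(\cP)$ is closed under $t$. If $R$ is empty or $m=0$, return $W=\emptyset$. Otherwise start with $W=\emptyset$ and perform three steps.
\begin{itemize}
\item[1.] For all $i,j\in[m]$ and every assignment to $S_i\cup S_j$, add to $W$ a solution extending it, if there is one.
\item[2.] For every $j\in[m]$ and $a\in\pr_{S_j}R$, add to $W$ a spine of $R_{j,a}$.
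\item[3.] While there are $w_1,\dots,w_q\in W$ with $E(t(w_1,\dots,w_q))\notin L(W)$, add $t(w_1,\dots,w_q)$ to $W$.
\end{itemize}
Only solutions are added, and on termination (W1)--(W3) hold. By Proposition~\ref{pro:generate} and Lemma~\ref{lem:test}, $W$ has the required property.

We now bound the running time. Step~1 makes at most $m^2|D|^{2d}$ extension queries, and it also finds the sets $\pr_{S_j}R$. In Step~2, each set $Q_{k-1}$ of Definition~\ref{def:spine} consists of the solutions with prescribed values of some variables. So $C_k$ and the $w_{k,c}$ are found with at most $|D|$ extension queries. Thus Step~2 makes at most $mn|D|^{d+1}$ queries.

For Step~3, let $\rho\le m|D|^d$ be the rank of $\Lambda$. At any moment let $r$ be the rank of $L(W)$, and let $\overline L$ be the set of elements of $\Lambda$ in the rational span of $L(W)$. Choose $r$ linearly independent vectors $E(w)$, $w\in W$. The subgroup they generate has index in $\overline L$ equal to the greatest common divisor of the $r\times r$ minors of their matrix. This is a $0/1$ matrix, so $[\overline L:L(W)]\le r!\le\rho^\rho$.

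Each iteration strictly enlarges $L(W)$. Either it increases $r$, or it keeps $\overline L$ and at least halves the index $[\overline L:L(W)]$. Hence there are at most $(\rho+1)(1+\rho\log_2\rho)$ iterations. An iteration needs at most $|W|^q$ tests of membership in $L(W)$. Each test asks whether a linear system with $0/1$ coefficients has an integer solution, which can be decided in polynomial time \cite{KB79}. The total time is polynomial in $N$ and $|D|^d$.

For the last assertion, let $(f,\cP)$ be an instance of $\IMP(\Gm)$, and let $S_j$ be the set of variables of the $j$-th term of $f$. Then $f$ defines a function of the form \eqref{equ:local} with $M=(\zF,+)$. By \eqref{equ:vanishing}, $f\in\I(\cP)$ if and only if $f$ vanishes on $W$.
\end{proof}

The algorithm uses the instance only through extension queries. It therefore applies to any representation of sets closed under $t$ for which these queries take polynomial time, for example to systems of linear equations of unbounded length over a fixed finite Abelian group.

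\section{Solving the IMP}\label{sec:solving}

In this section $\zF$ is an arbitrary field, $\Gm$ is a constraint language on $D\sse\zF$, and $d$ is fixed. Propositions~\ref{pro:easy} and~\ref{pro:hard} adapt the arguments given for $\zF=\zQ$ in \cite{RSJ26}.

\subsection{Reduction to Taylor languages}

\begin{proposition}\label{pro:easy}
Suppose that $\Gm$ satisfies the span condition of degree $d$ over $\zF$. Given an instance $\cP$ of $\CSP(\Gm)$, one can find in polynomial time a set $W\sse\Sol(\cP)$ such that a polynomial of degree at most $d$ belongs to $\I(\cP)$ if and only if it vanishes on $W$.
\end{proposition}

\begin{proof}
For each nonempty $B\sse D$ such that $\Gm|_B$ is Taylor, apply Theorem~\ref{the:lattice} to $\cP|_B$ and the list of all sets of at most $d$ variables. Let $W_B$ be the result, and let $W$ be the union of the sets $W_B$. Since $W\sse\Sol(\cP)$, every member of $\I(\cP)$ vanishes on $W$.

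For the converse, let $U$ be the set of covered endomorphisms. Consider the space of polynomials $g\in\zF[z_a\mid a\in D]$ of degree at most $d$. By the span condition, the linear functional $g\mapsto g(\id)$ vanishes on the common kernel of the functionals $g\mapsto g(u)$, $u\in U$. So there are $\lambda_u\in\zF$ such that $g(\id)=\sum_{u\in U}\lambda_ug(u)$ for all such $g$.

Let $f\in\zF[X]$ have degree at most $d$ and vanish on $W$, and let $\vf\in\Sol(\cP)$. Taking $g=f(z_{\vf(x_1)},\dots,z_{\vf(x_n)})$ we get
\[
f(\vf)=\sum_{u\in U}\lambda_u f(u\vf).
\]
For each $u\in U$, the mapping $u\vf$ is a solution of $\cP|_B$ for some $B$ with $\Gm|_B$ Taylor. As $f$ vanishes on $W_B$, it vanishes on $\Sol(\cP|_B)$. Thus every summand is zero, and $f\in\I(\cP)$ by \eqref{equ:vanishing}.
\end{proof}

\subsection{Constructing Gr\"obner bases}

Once the set $W$ is known, a truncated Gr\"obner basis can be found by the method of M\"oller and Buchberger \cite{MB82}.

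\begin{lemma}\label{lem:gb}
Under the assumption of Proposition~\ref{pro:easy}, the $d$-truncated Gr\"obner basis $\{g_1,\dots,g_s\}$ of $\I(\cP)$ can be constructed in polynomial time. For $f\in\I(\cP)$ of degree at most $d$, a representation $f=\sum_ih_ig_i$ can also be found in polynomial time.
\end{lemma}

\begin{proof}
Associate with each monomial $\mu$ of degree at most $d$ its vector of values on $W$. All monomials below $\mu$ in \textsf{grlex} also have degree at most $d$. By Proposition~\ref{pro:easy}, $\mu$ is therefore the leading monomial of a member of $\I(\cP)$ if and only if its vector is a linear combination of the vectors of smaller monomials. Call $\mu$ \emph{standard} if this is not the case.

The vector of a nonstandard monomial $\mu$ is a unique linear combination, with coefficients $c_\nu$, of the vectors of the smaller standard monomials $\nu$. The truncated basis consists of the polynomials $\mu-\sum_\nu c_\nu\nu$, for those nonstandard $\mu$ of degree at most $d$ whose proper divisors are all standard. There are $\binom{n+d}d$ monomials to consider, so Gaussian elimination finds these polynomials in polynomial time.

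Division by a \textsf{grlex} Gr\"obner basis does not increase degrees. So $f$ has a representation in which each $h_ig_i$ has degree at most $d$. The coefficients of the $h_i$ can be found from a linear system of polynomial size.
\end{proof}

\subsection{Hardness}

\begin{proposition}\label{pro:hard}
If $\Gm$ does not satisfy the span condition of degree $d$ over $\zF$, then $\IMP_d(\Gm)$ is \textbf{coNP}-hard.
\end{proposition}

\begin{proof}
Let $g$ have degree at most $d$, vanish at all covered endomorphisms, and satisfy $g(\id)\ne0$. Among the endomorphisms $u$ with $g(u)\ne0$, choose one for which the set $\End(\Gm)u$ is smallest. Since $\End(\Gm)vu\sse\End(\Gm)u$ for every $v\in\End(\Gm)$, this choice gives the following.
\begin{itemize}
\item[(i)] If $v\in\End(\Gm)$ and $g(vu)\ne0$, then $v'vu=u$ for some $v'\in\End(\Gm)$.
\end{itemize}
Among the endomorphisms $e$ with $eu=u$, choose one whose image $B=e(D)$ is smallest. Then $u(D)\sse B$. As $u$ is not covered, $\Gm|_B$ is not Taylor.

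Let $s$ be an endomorphism of $\Gm|_B$ that fixes $u(D)$ pointwise. Then $se\in\End(\Gm)$ and $seu=u$, so $s(B)=B$ by the choice of $e$. Since the inverse of a permutation of $B$ is one of its powers, we obtain the following.
\begin{itemize}
\item[(ii)] Every endomorphism of $\Gm|_B$ that fixes $u(D)$ pointwise has an inverse in $\End(\Gm|_B)$.
\end{itemize}

By Theorem~\ref{the:csp}(3), $\CSP((\Gm|_B)^*)$ is \textbf{NP}-complete. We reduce it to the complement of $\IMP_d(\Gm)$. Let $\cQ$ be an instance. We may assume that no variable is pinned to two different values, as otherwise $\cQ$ is unsatisfiable. Construct an instance $\cP$ of $\CSP(\Gm)$ as follows.
\begin{itemize}
\item[--] Introduce new variables $y_b$, $b\in B$. Replace each variable pinned to $b$ with $y_b$, and delete the pinning constraints.
\item[--] In each remaining constraint replace the relation $R\cap B^k$ with $R\in\Gm$.
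\item[--] For each $R\in\Gm$ and $(b_1,\dots,b_k)\in R\cap B^k$, add the constraint $R(y_{b_1},\dots,y_{b_k})$.
\end{itemize}
Call a solution of $\cP$ \emph{normal} if it takes values in $B$ and maps each $y_b$ to $b$. Then $\cQ$ is satisfiable if and only if $\cP$ has a normal solution. Let $f$ be obtained from $g$ by substituting $y_{u(a)}$ for $z_a$, $a\in D$. This polynomial has degree at most $d$ and does not depend on $\cQ$. We show that $\cP$ has a normal solution if and only if $f\notin\I(\cP)$.

If $\vf$ is a normal solution, then $f(\vf)=g(u)\ne0$. Conversely, let $\vf\in\Sol(\cP)$ and $f(\vf)\ne0$. Because of the added constraints, $v(a)=\vf(y_{e(a)})$ defines an endomorphism of $\Gm$. Since $eu=u$, we have $vu(a)=\vf(y_{u(a)})$, and so $g(vu)=f(\vf)\ne0$. Take $v'$ as in (i). Then $\psi=ev'\vf$ is a solution of $\cP|_B$. Hence $s(b)=\psi(y_b)$ defines an endomorphism of $\Gm|_B$, and
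\[
s(u(a))=ev'vu(a)=eu(a)=u(a)\qquad\text{for all }a\in D.
\]
By (ii), $s^{-1}\psi$ is a normal solution of $\cP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Item (1) follows from Proposition~\ref{pro:easy} and Lemma~\ref{lem:gb}. Item (2) follows from Proposition~\ref{pro:hard}, as $\IMP_d(\Gm)$ is in \textbf{coNP}.

If $\Gm$ is Taylor, then $\id$ is covered, and the span condition holds in every degree. If it is not, the image of every covered endomorphism is a proper subset of $D$, so none of them is injective. Order $D$ arbitrarily. The polynomial $\prod_{a<b}(z_a-z_b)$, of degree $\binom{|D|}2$, then vanishes at all covered endomorphisms but not at $\id$.
\end{proof}

\subsection{An application to global modular constraints}

Let $G$ be a finite group. An instance of the problem $\CSP(\Gm;G)$ consists of an instance $\cP$ of $\CSP(\Gm)$, a sequence $y_1,\dots,y_k$ of its variables, mappings $g_1,\dots,g_k:D\to G$, and an element $c\in G$. The question is whether some $\vf\in\Sol(\cP)$ satisfies
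\begin{equation}\label{equ:group}
g_1(\vf(y_1))\,g_2(\vf(y_2))\cdots g_k(\vf(y_k))=c .
\end{equation}
For $G=(\zZ_{p^\ell})^r$ this is a system of $r$ congruences modulo $p^\ell$, each of which may involve all the variables.

\begin{corollary}\label{cor:modular}
If $\Gm$ is Taylor and $G$ is a finite $p$-group, then $\CSP(\Gm;G)$ is solvable in deterministic polynomial time.
\end{corollary}

\begin{proof}
Consider the group algebra $\zF_p[G]$ and its augmentation ideal $\Delta$, which is spanned by the elements $g-1$, $g\in G$. Since $G$ is a $p$-group, $\Delta$ is nilpotent. Its dimension is $|G|-1$, so $\Delta^{|G|}=0$. Writing each factor as $1+(g_i(\vf(y_i))-1)$, we obtain
\[
\prod_{i=1}^kg_i(\vf(y_i))=\sum_{T\sse[k],\ |T|<|G|}\ \prod_{i\in T}\bigl(g_i(\vf(y_i))-1\bigr),
\]
where all products are taken in increasing order of $i$. Let $\chi(\vf)\in\zF_p$ be the coefficient of $c$ in this element. By the left-hand side, $\chi(\vf)\ne0$ exactly when \eqref{equ:group} holds. By the right-hand side, $\chi$ has the form \eqref{equ:local} for polynomially many sets $\{y_i\mid i\in T\}$, each of size less than $|G|$. So it suffices to check \eqref{equ:group} on the set $W$ given by Theorem~\ref{the:lattice}.
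\end{proof}

The corollary does not extend to all finite Abelian groups. Under ETH, \textsc{Horn-Sat} with one congruence modulo $6$ is not solvable in polynomial time \cite{BGG19}.

\section{The IMP with unbounded degree}\label{sec:unbounded}

ETH states that for some $\varepsilon>0$, \textsc{3-Sat} on $n$ variables cannot be solved in time $O(2^{\varepsilon n})$. It implies that $3$-colorability of a graph $(V,E)$ cannot be decided in time $2^{o(|V|+|E|)}$, and in particular not in time $2^{o(|V|)}$; see \cite{IPZ01} and \cite[Chapter~14]{CFK15}. We prove both lower bounds by reductions from this problem.

\subsection{An affine language}

\begin{proof}[Proof of Theorem~\ref{the:unbounded}(1)]
Choose a $3$-element set $D\sse\zF$ containing $0$. Identify it with $\zZ_3$ so that $0$ is the neutral element, and write $\ominus$ for subtraction in this group. Let $\Gm$ consist of the ternary relation $x\ominus y=z$. This relation is a subgroup of $\zZ_3^3$, so it is invariant under the affine operation.

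Given a graph $(V,E)$, orient its edges arbitrarily. Introduce a variable $x_v$ for each vertex $v$, and for each edge $e=(v,w)$ a variable $x_e$ and the constraint $x_v\ominus x_w=x_e$. Solutions of this instance correspond to arbitrary mappings $V\to\zZ_3$. The monomial $f=\prod_{e\in E}x_e$ is nonzero at a solution exactly when the corresponding mapping is a proper coloring. So $f$ lies outside the ideal if and only if the graph is $3$-colorable, and $\IMP(\Gm)$ is \textbf{coNP}-complete. Since $f$ has degree $|E|$, an algorithm with running time $2^{o(d)}N^{O(1)}$ would contradict ETH.
\end{proof}

\subsection{A language of intermediate complexity}

For the rest of this section $\Gm$ consists of the relation $x\vee y$ on $D=\{0,1\}\sse\zF$. This language is Taylor, because $\vee$ is a polymorphism. The upper bound uses a standard argument from the testing of sparse polynomials, cf.\ \cite[Corollary~5.4]{AGH23}. The lower bound uses the grouping of vertices familiar from lower bounds for \textsc{Clique} \cite[Chapter~14]{CFK15}.

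\begin{lemma}\label{lem:upper}
$\IMP(\Gm)$ can be solved in time $N^{O(\log N)}$.
\end{lemma}

\begin{proof}
Let $(f,\cP)$ be an instance. Replacing all positive exponents with $1$, we may assume that $f$ is multilinear with at most $N$ terms. Suppose that $f\notin\I(\cP)$. Among the solutions $\vf$ with $f(\vf)\ne0$, choose one for which $Z=\vf^{-1}(0)$ is minimal under inclusion.

Let $f'$ be obtained from $f$ by setting the variables outside $Z$ to $1$. It has at most $N$ terms. Changing zeros of a solution to ones gives a solution. So, by minimality, $f'$ vanishes at every point of $\{0,1\}^Z$ except the origin. A multilinear polynomial is determined by its values on $\{0,1\}^Z$, and therefore
\[
f'=f(\vf)\prod_{x\in Z}(1-x).
\]
This polynomial has $2^{|Z|}$ terms, so $|Z|\le\log_2N$. It thus suffices to try all assignments with at most $\log_2N$ zeros.
\end{proof}

\begin{lemma}\label{lem:lower}
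Given a graph with $\nu$ vertices, one can construct in time $2^{O(\sqrt\nu)}$ an instance $(f,\cP)$ of $\IMP(\Gm)$ such that $f\notin\I(\cP)$ if and only if the graph is $3$-colorable.
\end{lemma}

\begin{proof}
Let $k=\lceil\sqrt\nu\rceil$, and split the vertices into sets $V_1,\dots,V_k$ of size at most $k$. Let $\Sigma_i$ be the set of proper $3$-colorings of the subgraph induced by $V_i$. We may assume that each $\Sigma_i$ is nonempty, as otherwise the graph is not $3$-colorable. The instance $\cP$ has a variable $x_{i,\sigma}$ for each $i\in[k]$ and $\sigma\in\Sigma_i$. It contains the constraint $x_{i,\sigma}\vee x_{j,\tau}$ whenever $i\ne j$ and $\sigma\cup\tau$ gives the same color to both ends of some edge. Put
\[
f=\prod_{i=1}^k\Bigl(1-\prod_{\sigma\in\Sigma_i}x_{i,\sigma}\Bigr).
\]
There are at most $k3^k$ variables, and the expansion of $f$ has $2^k$ terms. So the construction takes time $2^{O(k)}$.

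For a $0/1$ assignment $\vf$, we have $f(\vf)\ne0$ if and only if for every $i$ there is $\sigma_i\in\Sigma_i$ with $\vf(x_{i,\sigma_i})=0$. If such a $\vf$ is a solution, then no constraint joins two of the variables $x_{i,\sigma_i}$. Hence $\sigma_1\cup\dots\cup\sigma_k$ is a proper coloring. Conversely, given a proper coloring, let $\sigma_i$ be its restriction to $V_i$. Setting the variables $x_{i,\sigma_i}$ to $0$ and all others to $1$ gives a solution at which $f$ equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:unbounded}(2)]
The upper bound is Lemma~\ref{lem:upper}. The instances in Lemma~\ref{lem:lower} have length $N=2^{O(\sqrt\nu)}$. An algorithm with running time $N^{o(\log N)}$, in particular a polynomial one, would therefore decide $3$-colorability in time $2^{o(\nu)}$, contrary to ETH. If $\IMP(\Gm)$ were \textbf{coNP}-hard, Lemma~\ref{lem:upper} would give an algorithm for \textsc{3-Sat} with running time $2^{O(\log^2n)}$, again contrary to ETH.
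\end{proof}

\end{document}
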